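\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Knots which are slice in no definite 4-manifold]
{Solvable knots which are slice in no definite 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Levine--Tristram signature is not the only obstruction
for a knot to bound a null-homologous locally flat disc in a definite
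topological 4-manifold. For every $n$ we construct an $n$-solvable knot
which bounds no such disc in any definite manifold, of either sign. We
also show that every algebraic concordance class contains knots for
which both $b^+$ and $b^-$ of the ambient manifold must be arbitrarily
large.

The proof uses intersection forms twisted by flat bundles. A simple
root of an Alexander polynomial on the unit circle produces a change of
sign, which a semidefinite form cannot accommodate. This forces
non-abelian coefficient systems to extend over the exterior of the disc.
\end{abstract}

\maketitle

\subsection{Slice knots in a 4-manifold}\label{SS:slice}
Let $V$ be a compact connected oriented topological 4-manifold with
$\partial V=S^3$ and $H_1(V;\ZZ)=0$. A knot $K\subset S^3$ is
\emph{slice in $V$} if it bounds a locally flat disc $D\subset V$ whose
class in $H_2(V,\partial V;\ZZ)$ is zero. (The term \emph{H-slice} is
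also used.) We write $b^\pm$ for the positive and negative indices of
the intersection form of a 4-manifold. We call the manifold
\emph{positive definite} if $b^-=0$ and \emph{negative definite} if
$b^+=0$.

The disc $D$ has a normal bundle \cite{FQ}. Its exterior $W$ is bounded
by $M(K)$, the result of 0-surgery on $K$. The exact sequence of the
pair $(V,W)$ shows that $H_1(W;\ZZ)\cong\ZZ$ is generated by the
meridian, and that $W$ and $V$ have the same intersection form. Let
$\omega\in S^1$ be transcendental. Twisting the intersection form by the
flat line bundle with monodromy $\omega$, one recovers the
Levine--Tristram signature (cf.\ \cite{Po}):
\begin{equation}\label{E:LT}
	\sigma_K(\omega)\ =\ \sign_\omega(W)-\sign(W).
\end{equation}
This gives the classical inequalities
\begin{equation}\label{E:classical}
	-2b^+(V)\ \le\ \sigma_K(\omega)\ \le\ 2b^-(V).
\end{equation}
In particular, a knot which is slice in a positive definite manifold has
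$\sigma_K\le0$. With our conventions the right-handed trefoil is slice
in the punctured $\CC P^2$. We put $\rho_0(K)=\int_{S^1}\sigma_K$, where
the circle has total measure one. The left-handed trefoil has
$\rho_0=4/3$.

\subsection{The knots}\label{SS:knots}
Let $\calC$ be the topological concordance group. We denote by $-K$ the
reversed mirror image of $K$, so that $M(-K)=-M(K)$. Let
$\calC\supset\calF_0\supset\calF_1\supset\cdots$ be the subgroups of
\emph{$n$-solvable} knots of Cochran, Orr and Teichner \cite{COT1}. The
group $\calF_0$ consists of the knots with Arf invariant zero. Knots in
$\calF_1$ are algebraically slice, and for knots in $\calF_2$ the
Casson--Gordon obstructions vanish as well.

Let $R,J$ be knots and let $a\subset S^3\setminus R$ be a circle which
is unknotted in $S^3$. The satellite $R(a,J)$ is obtained by replacing a
tubular neighborhood of $a$ by the exterior of $J$, with meridian and
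longitude interchanged. If $a$ is a meridian of $R$, this is $R\#J$. If
the linking number of $a$ and $R$ is zero, then $R(a,J)$ and $R$ share a
Seifert form. If, in addition, $R$ is slice and $J\in\calF_n$, then
$R(a,J)\in\calF_{n+1}$; see \cite{CHL1,CHL2}.

For $m=1,2$, let $T_m$ be the boundary of the plumbing of two unknotted
bands with Seifert matrix
$\left(\begin{smallmatrix}-1&1\\0&-m\end{smallmatrix}\right)$. Thus
$T_1$ is a trefoil and $T_2$ is the twist knot $5_2$. Their Alexander
polynomials are
$$
	p_m(t)\ =\ 1-m(2-t-t^{-1}).
$$
On the unit circle $p_m$ is real, and it changes sign at each of its two
roots. The roots of $p_1$ are the primitive sixth roots of unity. The
roots of $p_2$ are not algebraic integers, and so they are not roots of
unity.

From now on $a$ denotes a small circle around the first band of $T_m$,
regarded also as a curve in $\pm M(T_m)$. Define
\begin{equation}\label{E:P}
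	P_m(J)\ =\ T_m(a,J)\ \#\ (-T_m).
\end{equation}
We write $P=P_1$ and denote by $P^n$ its $n$-th iterate. Since
$T_m\#(-T_m)$ is slice, $P_m(J)$ is always algebraically slice, and
$P_m(\calF_n)\subset\calF_{n+1}$.

\subsection{The main result}\label{SS:main}
Let $J$ be the connected sum of an even number of left-handed trefoils,
and put
\begin{equation}\label{E:L}
	L\ =\ P_1(J)\ \#\ P_2(-J).
\end{equation}
Then $L\in\calF_1$ and $P^n(L)\in\calF_{n+1}$.

\begin{Thm}\label{T:main}
If the number of trefoils in $J$ is large enough, then none of the knots
$P^n(L)$, $n\ge0$, is slice in a definite topological 4-manifold. In
particular, for every $n$ there is an $n$-solvable knot which is slice
in no positive definite and in no negative definite manifold.
\end{Thm}

Slicing in definite manifolds was studied systematically by Cochran,
Harvey and Horn \cite{CHH}. In the smooth category it is obstructed by
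invariants from gauge theory and Floer homology. In the topological
category, as far as we know, the only known obstruction was the sign of
$\sigma_K$. Kjuchukova, Miller, Ray and Sakall\i\ \cite{KMRS} showed that
there is no other for knots of genus one: such a knot is topologically
slice in a punctured connected sum of copies of $\CC P^2$ as soon as
$\sigma_K\le0$. Theorem~\ref{T:main} gives a negative answer to the
question whether the same holds for all knots. The answer stays negative
if all definite manifolds are allowed and the knot is assumed to lie
arbitrarily deep in the solvable filtration.

\subsection{The case of one orientation}\label{SS:one}
If we consider only positive definite manifolds, no large constant is
needed.

\begin{Thm}\label{T:one}
Let $n\ge0$, let $J_1,\dots,J_r$ be knots and let $\eps_i=\pm1$. If the
knot $\eps_1P^n(J_1)\#\cdots\#\eps_rP^n(J_r)$ is slice in a positive
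definite topological 4-manifold, then
$$
	\sum_{i=1}^r\eps_i\,\rho_0(J_i)\ \le\ 0.
$$
\end{Thm}

For $n=0$ this is the integral of \eqref{E:classical}. For $n\ge1$ the
knot is algebraically slice, and \eqref{E:classical} gives no
information.

Let $\calB\subset\calC$ be the subgroup of knots which are slice both in
a positive definite and in a negative definite manifold. It is the
topological counterpart of the group of 0-bipolar knots of \cite{CHH}.

\begin{Cor}\label{C:rank}
For every $n$, the image of $\calF_n$ in $\calC/\calB$ has infinite
rank.
\end{Cor}

\begin{proof}
Let $J$ be the sum of two left-handed trefoils. The knots $P^j(J)$,
$j\ge n$, lie in $\calF_n$. Consider a finite combination
$K=\sum_{j\ge l}c_jP^j(J)$ with $c_l\ne0$, and write
$P^j(J)=P^l(P^{j-l}(J))$. Since $\rho_0(P^{j-l}(J))=0$ for $j>l$, the
sum in Theorem~\ref{T:one} equals $c_l\rho_0(J)\neq0$. So one of the
knots $\pm K$ is slice in no positive definite manifold, and
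$K\notin\calB$.
\end{proof}

\subsection{Example}\label{SS:example}
Take the genus two Seifert surface of the square knot $T_1\#(-T_1)$, and
tie a left-handed trefoil into the first band without changing its
framing. The boundary of the new surface is $P(J)$, with
$\rho_0(J)=4/3$. This knot has the Seifert form of a ribbon knot. By
Theorem~\ref{T:one}, it is not topologically slice in a connected sum of
any number of copies of $\CC P^2$. So the result of \cite{KMRS} quoted
above fails already in genus two.

\subsection{Twisted intersection forms}\label{SS:forms}
The proofs go as follows. The inequalities \eqref{E:classical} have an
$L^2$ version, and in the case of equality the twisted intersection form
is semidefinite. We show that a semidefinite form forces the curves $a$
to survive in the homology of the corresponding covering. This provides
a larger coefficient system. The knots are arranged so that equality
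holds again, and we continue until the inequality is violated.

We first recall some facts from \cite[\S\S2, 5]{COT1}. A group $\Gamma$
is \emph{PTFA} if it has a finite normal series with torsion-free abelian
quotients. Then $\ZZ\Gamma$ is an Ore domain, and its skew field of
fractions $\calK$ embeds in the algebra of operators affiliated with the
von Neumann algebra of $\Gamma$ (see also \cite{Li}). If $Y$ has the
homotopy type of a finite connected complex and $\pi_1Y\to\Gamma$ is a
non-trivial homomorphism, then
\begin{equation}\label{E:b1}
	H_0(Y;\calK)=0,\qquad \dim_\calK H_1(Y;\calK)\le b_1(Y)-1.
\end{equation}

Let $X$ be a compact connected oriented topological 4-manifold and let
$\phi:\pi_1X\to\Gamma$. We denote by $\lambda$ the equivariant
intersection form on $H_2(X;\ZZ\Gamma)$, with the convention
$\lambda(ux,vy)=u\lambda(x,y)\bar v$. Its non-degenerate part over
$\calK$ defines an invertible self-adjoint affiliated operator. Let
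$b^\pm_\phi(X)$ be the von Neumann dimensions of its positive and negative
spectral subspaces. Their sum is the rank of $\lambda$ over $\calK$. We
call $\lambda$ \emph{semidefinite} if one of them is zero. In that case
every element $\lambda(x,x)\in\ZZ\Gamma$ acts on $\ell^2(\Gamma)$ as a
semidefinite operator.

The Cheeger--Gromov invariant $\rho(Y,\phi)$ of a closed oriented
3-manifold is additive over components and changes sign with the
orientation. We will use the following properties.
\begin{enumerate}
\item[($\rho$1)] $\rho(\partial X,\phi)=b^+_\phi(X)-b^-_\phi(X)-\sign(X)$;
see \cite{COT1,LS}.
\item[($\rho$2)] For connected $Y$, the number $\rho(Y,\phi)$ depends
only on the kernel of $\phi$. It is zero if $\phi$ is trivial
\cite{COT1}.
\item[($\rho$3)] If the image of $\phi$ is infinite cyclic, then
$\rho(M(K),\phi)=\rho_0(K)$; see \cite{COT2}.
\item[($\rho$4)] There is a constant $C(Y)$ such that
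$|\rho(Y,\phi)|\le C(Y)$ for all $\Gamma$ and $\phi$; see \cite{CG}.
\end{enumerate}

Call $X$ \emph{admissible} if every component of $\partial X$ is the
0-surgery on a knot, and $H_1(X;\ZZ)\cong\ZZ$ is generated by the
meridian of one of these knots. The exterior $W$ of
Section~\ref{SS:slice} is admissible.

\begin{Lem}\label{L:rank}
Let $X$ be admissible and let $\phi$ be a non-trivial homomorphism from
$\pi_1X$ to a PTFA group. Then both the twisted and the ordinary
intersection form have rank $\chi(X)$, and
\begin{equation}\label{E:L2}
	-2b^+(X)\ \le\ \rho(\partial X,\phi)\ \le\ 2b^-(X).
\end{equation}
If $X$ is definite and $\rho(\partial X,\phi)=0$, then $\lambda$ is
semidefinite.
\end{Lem}

\begin{proof}
We first use coefficients in $\calK$. By \eqref{E:b1},
$H_0(X)=H_1(X)=0$. By \eqref{E:b1} and duality, a boundary component on
which $\phi$ is non-trivial is acyclic. Let $r_0$ be the number of the
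other components. Then $H_0(\partial X)$ and $H_1(\partial X)$ have
dimension $r_0$. Hence $\dim H_3(X)=\dim H_1(X,\partial X)=r_0$, and
$$
	\dim H_2(X,\partial X)=\dim H_2(X)=\chi(X)+r_0.
$$
The cokernel of $H_2(X)\to H_2(X,\partial X)$ is $H_1(\partial X)$. So
this map has rank $\chi(X)$, and its rank is the rank of $\lambda$.

With rational coefficients, if $\partial X$ has $r$ components, then
$b_3(X)=r-1$ and $b_2(X)=\chi(X)+r-1$. The same cokernel now has
dimension $r-1$, and the rank is again $\chi(X)$.

Thus $b^+_\phi+b^-_\phi=b^++b^-$, and ($\rho$1) becomes
$$
	\rho(\partial X,\phi)\ =\ 2\,(b^--b^-_\phi)\ =\ 2\,(b^+_\phi-b^+).
$$
The remaining statements follow.
\end{proof}

\subsection{Splitting the boundary}\label{SS:split}
Let $K=R(c,J)$ be a satellite along a circle $c$. We use the cobordism
of Cochran, Harvey and Leidy \cite{CHL1}. Glue $M(R)\times[0,1]$ to
$M(J)\times[0,1]$ by identifying a tubular neighborhood of $c\times1$
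with the surgery solid torus of $M(J)\times1$. The result is a manifold
$E$ with
$$
	\partial E=M(R)\sqcup M(J)\sqcup-M(K),\qquad \chi(E)=0.
$$
In $E$ the meridian of $K$ is freely homotopic to the meridian of $R$,
and the meridian of $J$ is freely homotopic to $c$. Here and below we
disregard the orientations of curves. By the Mayer--Vietoris sequence,
$H_1(M(K);\ZZ)\to H_1(E;\ZZ)$ is an isomorphism.

If $\pm M(K)$ is a boundary component of an admissible manifold $X$, we
can attach $\pm E$ to it. We say that the new manifold $X'$ is obtained
by \emph{splitting} this component. It is admissible, and
$\chi(X')=\chi(X)$. The inclusion $X\subset X'$ preserves intersection
numbers, so $b^\pm(X')\ge b^\pm(X)$. By Lemma~\ref{L:rank} the two forms
have the same rank, and hence
\begin{equation}\label{E:same}
	b^\pm(X')\ =\ b^\pm(X).
\end{equation}

A connected sum splits into its summands, with freely homotopic
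meridians. Therefore two splittings replace a component $M(P_m(J))$ by
\begin{equation}\label{E:three}
	M(T_m)\ \sqcup\ -M(T_m)\ \sqcup\ M(J).
\end{equation}
The meridians of the first two components are freely homotopic to the
meridian of $P_m(J)$. The meridian of the third is freely homotopic to
the curve $a$ in the first.

\subsection{Roots on the unit circle}\label{SS:roots}
Let $X$ and $\phi:\pi_1X\to\Gamma$ be as in Lemma~\ref{L:rank}. Let
$Y_1,\dots,Y_N$ be boundary components which are all copies of $M(T_m)$,
or all copies of $-M(T_m)$. Suppose that, for some choice of base paths,
$\phi$ is abelian on each $\pi_1Y_i$ and sends a meridian to the same
element $g\in\Gamma$. The curve $a\subset Y_i$ is null-homologous, so it
lifts to the $\Gamma$-covering. Let $\alpha_i\in H_1(X;\ZZ\Gamma)$ be the
class of a lift in the component over $Y_i$ determined by the base path.
Put $p=p_m(g)$, and note that $\bar p=p$.

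\begin{Lem}\label{L:key}
We have $p\alpha_i=0$. Suppose that $s\in\ZZ\Gamma$ commutes with $g$ and
that $s\alpha_i=0$ for all $i$. Then there are classes
$x_i\in H_2(X;\ZZ\Gamma)$, a Hermitian matrix $(\mu_{ij})$ over
$\ZZ\Gamma$ and a sign $\eps=\pm1$ such that
\begin{equation}\label{E:key}
	\lambda(x_i,x_j)\ =\ p\,\mu_{ij}\,p-\eps\,\delta_{ij}\,s\bar s\,p.
\end{equation}
\end{Lem}

\begin{proof}
A surgery on $a$ with coefficient $\pm1$ removes the twist from the first
band of $T_m$. It turns $T_m$ into the unknot and $M(T_m)$ into
$S^1\times S^2$. Let $U$ be the trace of this surgery, capped off with
$S^1\times B^3$. Seen from the other side, $U$ is $S^1\times B^3$ with one
2-handle attached along a null-homotopic circle. The cocore $d$ of this
handle is bounded by $a$. Hence $U\simeq S^1\vee S^2$, and $\pi_1U=\ZZ$ is
generated by the meridian.

Put $\Lambda=\ZZ[t,t^{-1}]$. The module $H_2(U;\Lambda)$ is free on one
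generator $e$, and $H_2(U,\partial U;\Lambda)$ is free on $d$. We may
assume that $\lambda(d,e)=1$. The exact sequence of $(U,\partial U)$ shows
that the Alexander module $H_1(\partial U;\Lambda)$ is generated by $a$
and is isomorphic to $\Lambda/(\lambda(e,e))$. Since $\lambda(e,e)$ is
symmetric, it equals $\pm p_m(t)$. In particular, $p\alpha_i=0$.

Let $Z$ be obtained from $X$ by attaching a suitably oriented copy $U_i$
of $U$ to each $Y_i$. The homomorphism $\phi$ extends to $\pi_1Z$, and we
now use coefficients in $\ZZ\Gamma$. We have classes $e_i\in H_2(Z)$ and
chains $d_i$ with
$$
	\lambda(e_i,e_j)=\eps\delta_{ij}p,\qquad
	\lambda(d_i,e_j)=\delta_{ij}.
$$
By excision $H_2(Z,X)$ is free on the $d_i$, and the map
$H_2(Z)\to H_2(Z,X)$ is $z\mapsto\sum_j\lambda(z,e_j)d_j$. So every class
orthogonal to all $e_j$ comes from $H_2(X)$.

Since $s\alpha_i=0$, there is a 2-chain $c_i$ in the covering of $X$ with
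$\partial c_i=s\,\partial d_i$. The cycles $y_i=sd_i-c_i$ satisfy
$\lambda(y_i,e_j)=\delta_{ij}s$. Put
$$
	x_i=p\,y_i-\eps s\,e_i,\qquad \mu_{ij}=\lambda(y_i,y_j).
$$
Then $\lambda(x_i,e_j)=\delta_{ij}(ps-sp)=0$. Hence $x_i$ comes from a
class in $H_2(X)$, which we denote by the same letter, and
$$
	\lambda(x_i,x_j)=\lambda(x_i,y_j)\,p
	=(p\,\mu_{ij}-\eps\,\delta_{ij}\,s\bar s)\,p. \qedhere
$$
\end{proof}

The first term in \eqref{E:key} vanishes to second order at a root of
$p_m$, while the second term changes sign there unless $s$ vanishes too.
This leads to the following statement.

\begin{Lem}\label{L:survive}
Suppose that $\lambda$ is semidefinite. Let $A\subset\Gamma$ be an abelian
normal subgroup, and let $Y=\pm M(T_m)$ be a boundary component with
$1\ne\phi(\pi_1Y)\subset A$. Let $\alpha\in H_1(X;\ZZ\Gamma)$ be the class
defined by $a\subset Y$. Then:
\begin{enumerate}
\item[(i)] $\alpha$ has infinite order;
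\item[(ii)] if $Y'=\pm M(T_{m'})$, $m'\ne m$, is a boundary component with
$\phi(\pi_1Y')\subset A$, and $\alpha'$ is the class defined by
$a\subset Y'$, then no non-zero integer multiple of $\alpha$ lies in
$\ZZ\Gamma\,\alpha'$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $g,g'\in A$ be the images of the meridians of $Y,Y'$. Then $g\neq1$.
If (i) fails, then $s\alpha=0$ for a non-zero integer $s$. If (ii) fails,
then $k\alpha=\sum_{h\in F}n_h\,h\alpha'$, where $k\ne0$ and $n_h$ are
integers and $F\subset\Gamma$ is finite. In this case put
$$
	s\ =\ k\prod_{h\in F}p_{m'}(hg'h^{-1}).
$$
The factors commute, and
$p_{m'}(hg'h^{-1})h\alpha'=h\,p_{m'}(g')\alpha'=0$. So again $s\alpha=0$.

Let $A_0\subset A$ be the subgroup generated by $g$ and, in the second
case, by the elements $hg'h^{-1}$, $h\in F$. It is free abelian of finite
rank. Choose a homomorphism $\psi:A_0\to\ZZ$ with $q=\psi(g)\neq0$. For
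$\zeta\in S^1$ and $u\in\ZZ A_0$, denote by $u(\zeta)$ the value on $u$ of
the character $h\mapsto\zeta^{\psi(h)}$. Choose $\zeta_0\in S^1$ such that
$p_m(\zeta_0^q)=0$.

We claim that $s(\zeta_0)\ne0$. If $m=1$, all powers of $\zeta_0$ are
roots of unity, so none of them is a root of $p_2$. If $m=2$, then
$\zeta_0$ is not a root of unity, so none of its powers is a root of
$p_1$. This proves the claim.

Lemma~\ref{L:key}, with $N=1$, gives a class $x$ with
$\lambda(x,x)=p\mu p-\eps s\bar sp$. This element is a semidefinite
operator on $\ell^2(\Gamma)$, and hence so is its compression to
$\ell^2(A_0)$. Let $\mu_0$ be the part of $\mu$ supported in $A_0$. Since
$p,s\in\ZZ A_0$, the compression is the convolution with
$p\,(p\mu_0-\eps s\bar s)$. By the Fourier transform, the values of the
characters of $A_0$ on this element cannot take both signs. In particular,
the real function
$$
	\zeta\ \mapsto\ p_m(\zeta^q)\,
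	\big(p_m(\zeta^q)\,\mu_0(\zeta)-\eps\,|s(\zeta)|^2\big)
$$
does not change sign. But at $\zeta_0$ the first factor changes sign and
the second is non-zero. This is a contradiction.
\end{proof}

\subsection{The derived series}\label{SS:derived}
Let $X$ be admissible and $\pi=\pi_1X$. Consider the rational derived
series
$$
	\pi^{(0)}=\pi,\qquad
	\pi^{(j+1)}=\ker\big(\pi^{(j)}\to H_1(\pi^{(j)};\QQ)\big),
$$
and the projections $\phi_j:\pi\to\Gamma_j=\pi/\pi^{(j)}$. The groups
$\Gamma_j$ are PTFA, $\Gamma_1=\ZZ$, and
$H_1(X;\ZZ\Gamma_j)=H_1(\pi^{(j)};\ZZ)$.

The fundamental group of a boundary component is normally generated by its
meridian. So if the meridian lies in $\pi^{(j)}$, then the whole group maps
into $\pi^{(j)}$, and its null-homologous curves map into $\pi^{(j+1)}$.
Its image in $\Gamma_{j+1}$ lies in the torsion-free abelian normal
subgroup $\pi^{(j)}/\pi^{(j+1)}$, and so it is trivial or infinite cyclic.

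\begin{Prop}\label{P:layers}
Let $X$ be admissible and definite, and let $n\ge0$. Suppose that the
components of $\partial X$ are divided into layers, numbered
$0,\dots,n-1$, and a remainder, so that:
\begin{enumerate}
\item[(a)] each layer is a union of pairs $M(T_1)\sqcup-M(T_1)$;
\item[(b)] each meridian in layer $0$ generates $H_1(X;\ZZ)$, and each
meridian in layer $j>0$ is freely homotopic to the curve $a$ of a component
of layer $j-1$;
\item[(c)] all meridians of the remainder lie in $\pi^{(n)}$.
\end{enumerate}
Then, for each component $Y$ of layer $j$, the homomorphism
$\pi_1Y\to\Gamma_{j+2}$ is injective, and the curve $a\subset Y$ lies in
$\pi^{(j+1)}\setminus\pi^{(j+2)}$.
\end{Prop}

\begin{proof}
By (b) and the remarks above, the meridians of layer $j$ lie in $\pi^{(j)}$
and its curves $a$ lie in $\pi^{(j+1)}$. We argue by induction. Let $j<n$,
and suppose that the statement is known for all layers $i<j$.

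The meridians of layer $j$ are non-trivial in $\Gamma_{j+1}$, by (b) and
the induction hypothesis. Let us compute $\rho(\partial X,\phi_{j+1})$. On
the components of a layer $i<j$ the homomorphism $\phi_{j+1}$ is injective.
On the components of layer $j$ its kernel is the commutator subgroup. In
both cases the contributions of $M(T_1)$ and $-M(T_1)$ cancel, by
($\rho$2). On all other components $\phi_{j+1}$ is trivial. Hence
$\rho(\partial X,\phi_{j+1})=0$, and by Lemma~\ref{L:rank} the intersection
form over $\ZZ\Gamma_{j+1}$ is semidefinite.

Let $Y$ belong to layer $j$. By Lemma~\ref{L:survive}(i), the class of
$a\subset Y$ in $H_1(\pi^{(j+1)};\ZZ)$ has infinite order. That is,
$a\notin\pi^{(j+2)}$.

The trefoil is a fibered knot of genus one, so $Y$ is a torus bundle over
the circle. Thus $\pi_1Y=\ZZ^2\rtimes\ZZ$, where the monodromy has the
characteristic polynomial $t^2-t+1$, and the commutator subgroup is
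$\ZZ^2$. The kernel of $\pi_1Y\to\Gamma_{j+2}$ lies in $\ZZ^2$ and is
invariant under the monodromy. Since $t^2-t+1$ is irreducible over $\QQ$,
the kernel is either trivial or of finite index in $\ZZ^2$. The second case
is impossible, because $a\in\ZZ^2$ has non-trivial image in the
torsion-free group $\Gamma_{j+2}$.
\end{proof}

By ($\rho$2), it follows that \emph{the layers contribute zero to
$\rho(\partial X,\phi)$ whenever $\ker\phi\subset\pi^{(n+1)}$}.

\subsection{Proof of Theorem~\ref{T:one}}\label{SS:proof-one}
Start with the exterior of a slice disc in a positive definite manifold.
Split the connected sum, and then apply \eqref{E:three} $n$ times to each
summand. By \eqref{E:same}, we obtain an admissible manifold $X$ with
$b^-(X)=0$. Its boundary consists of $n$ layers as in
Proposition~\ref{P:layers} and the remainder $\bigsqcup_i\eps_iM(J_i)$.

If $n>0$, the meridian of $J_i$ is freely homotopic to a curve $a$ of layer
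$n-1$. So (c) holds, and by the proposition this meridian lies in
$\pi^{(n)}\setminus\pi^{(n+1)}$. The same is true for $n=0$, when it
generates $H_1(X;\ZZ)$. Thus $\pi_1M(J_i)$ has infinite cyclic image in
$\Gamma_{n+1}$. Now ($\rho$3) and \eqref{E:L2} give
$$
	\sum_i\eps_i\,\rho_0(J_i)\ =\ \rho(\partial X,\phi_{n+1})\ \le\ 0.
$$
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof-main}
With the constants of ($\rho$4), put
$$
	C\ =\ 2C(M(T_1))+2C(M(T_2)),
$$
and take enough trefoils in $J$ to have $\rho_0(J)>C$.

Suppose that $P^n(L)$ is slice in a definite manifold. Splitting the
boundary of the exterior of the disc, we obtain a definite admissible
manifold $X$. Its boundary consists of $n$ layers as in
Proposition~\ref{P:layers} and the remainder
\begin{equation}\label{E:six}
	M(T_1),\quad -M(T_1),\quad M(T_2),\quad -M(T_2),\quad
	M(J),\quad -M(J).
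\end{equation}
As in Section~\ref{SS:proof-one}, the meridians of the first four of these
components lie in $\pi^{(n)}\setminus\pi^{(n+1)}$. The meridians of $M(J)$
and $-M(J)$ are freely homotopic to the curves $a\subset M(T_1)$ and
$a\subset M(T_2)$ respectively, and so they lie in $\pi^{(n+1)}$. Denote
the classes of these two curves in
$$
	B\ =\ H_1(X;\ZZ\Gamma_{n+1})\ =\ H_1(\pi^{(n+1)};\ZZ)
$$
by $\alpha_1$ and $\alpha_2$.

In $\rho(\partial X,\phi_{n+1})$ the layers contribute zero, the first four
components in \eqref{E:six} cancel in pairs, and on the last two
$\phi_{n+1}$ is trivial. Hence $\rho(\partial X,\phi_{n+1})=0$, and the
intersection form over $\ZZ\Gamma_{n+1}$ is semidefinite.

Put $(m,m')=(1,2)$ if $b^-(X)=0$. Otherwise $b^+(X)=0$, and we put
$(m,m')=(2,1)$. Consider the submodule
$$
	B'\ =\ \{\beta\in B:\ k\beta\in\ZZ\Gamma_{n+1}\,\alpha_{m'}
	\text{ for some integer }k\ne0\}.
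$$
By Lemma~\ref{L:survive}(ii), applied with $A=\pi^{(n)}/\pi^{(n+1)}$, we
have $\alpha_m\notin B'$. The preimage of $B'$ in $\pi^{(n+1)}$ is a normal
subgroup of $\pi$. Let $\phi:\pi\to\Gamma$ be the projection onto the
quotient by this subgroup. The kernel of $\Gamma\to\Gamma_{n+1}$ is the
torsion-free abelian group $B/B'$, so $\Gamma$ is PTFA.

The layers contribute zero to $\rho(\partial X,\phi)$. The first four
components in \eqref{E:six} contribute at most $C$ in absolute value. Of
the last two, the one corresponding to $\alpha_{m'}$ has trivial image in
$\Gamma$, and the one corresponding to $\alpha_m$ has infinite cyclic
image. Therefore
$$
\begin{aligned}
	\rho(\partial X,\phi)&\ \ge\ \rho_0(J)-C\ >\ 0\ =\ 2b^-(X)
	&&\text{if } m=1,\\
	\rho(\partial X,\phi)&\ \le\ -\rho_0(J)+C\ <\ 0\ =\ -2b^+(X)
	&&\text{if } m=2.
\end{aligned}
$$
Both cases contradict \eqref{E:L2}. \qed

\begin{Rem}
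The use of iterated satellites and of the bound ($\rho$4) goes back to
Cochran and Teichner \cite{CT} and to \cite{CHL1}. The separation of two
satellite curves by means of their Alexander polynomials is modeled on
\cite{CHL2}. In these papers, and for the deeper terms of the filtration of
\cite{CHH}, the second homology of the 4-manifold is assumed to lift to a
derived covering, and the curves survive because of Blanchfield duality. No
such assumption is available here, and Lemma~\ref{L:survive} takes its
place. The behavior of Hermitian matrices over Laurent polynomials near
roots on the unit circle was used by Borodzik and Friedl \cite{BF} to bound
unknotting numbers.
\end{Rem}

\subsection{Generalization to indefinite manifolds}\label{SS:indef}
One may ask whether \eqref{E:classical} at least determines, up to a
bounded error, the least $b^-(V)$ over all manifolds $V$ in which $K$ is
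slice. It does not, and neither does any other invariant of algebraic
concordance.

\begin{Thm}\label{T:indef}
For every knot $K_0$ and every integer $k\ge0$ there is a knot $K$,
algebraically concordant to $K_0$, such that
$$
	b^+(V)>k\qquad\text{and}\qquad b^-(V)>k
$$
for every topological 4-manifold $V$ in which $K$ is slice.
\end{Thm}

\begin{proof}
Let $\gamma$ be the genus of $K_0$ and let $N=k+\gamma+1$. Choose $J$ in
\eqref{E:L} so that
$$
	\rho_0(J)\ >\ 2k+C(M(K_0))+NC,
$$
and let $K$ be the connected sum of $K_0$ and $N$ copies of $L$. Since $L$
is algebraically slice, $K$ is algebraically concordant to $K_0$. In
particular, $|\sigma_K(\omega)|\le2\gamma$ for transcendental $\omega$.

Suppose that $K$ is slice in $V$ and that $b^-(V)\le k$. Split the boundary
of the exterior $W$ of the disc. We obtain an admissible manifold $X$,
bounded by $M(K_0)$ and $N$ copies of \eqref{E:six}. The meridians of all
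components $\pm M(T_m)$ generate $\Gamma_1=\ZZ$.

For transcendental $\omega\in S^1$, let $b^\pm_\omega$ be the indices of
the intersection form twisted by $\omega$. The substitution
$t\mapsto\omega$ embeds $\QQ(t)$ in $\CC$. So by Lemma~\ref{L:rank} the
twisted forms of $W$ and $X$ both have rank $b^+(V)+b^-(V)$. As in
\eqref{E:same}, they have the same indices, and \eqref{E:LT} gives
\begin{equation}\label{E:small}
	b^-_\omega(X)\ =\ b^-_\omega(W)\ =\
	b^-(V)-\tfrac12\sigma_K(\omega)\ \le\ k+\gamma\ <\ N.
\end{equation}

Let $B=H_1(X;\ZZ[t,t^{-1}])$. Let $B'\subset B$ consist of the elements
annihilated by some polynomial $c\,p_2(t)^j$, where $c\ne0$ is an integer
and $j\ge0$. Then $B/B'$ is torsion-free as an abelian group, and $B'$
contains the classes of the curves $a$ in all copies of $M(T_2)$.

Let $\alpha_1,\dots,\alpha_N\in B$ now denote the classes of the curves $a$
in the $N$ copies of $M(T_1)$. We claim that they do not all lie in $B'$.
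Otherwise they are annihilated by one polynomial $s=c\,p_2^j$. By
Lemma~\ref{L:key}, there are then $N$ classes whose Gram matrix for the
form twisted by $\omega$ is
$$
	p_1(\omega)\,\big(p_1(\omega)\,\mu_{ij}(\omega)
	-\eps\,|s(\omega)|^2\,\delta_{ij}\big).
$$
The polynomial $s$ does not vanish at the roots of $p_1$. Hence this matrix
is negative definite when $\omega$ is close to a root of $p_1$ and lies on
the side where $\eps p_1(\omega)>0$. Taking such an $\omega$
transcendental, we contradict \eqref{E:small}. This proves the claim.

As in Section~\ref{SS:proof-main}, let $\phi$ be the projection of $\pi$
onto its quotient by the preimage of $B'$ in $\pi^{(1)}$. This quotient is
PTFA. Every copy of $-M(J)$ contributes zero to $\rho(\partial X,\phi)$.
Every copy of $M(J)$ contributes $0$ or $\rho_0(J)$, and by the claim at
least one contributes $\rho_0(J)$. Hence
$$
	\rho(\partial X,\phi)\ \ge\ \rho_0(J)-C(M(K_0))-NC\ >\ 2k\ \ge\ 2b^-(X),
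$$
which contradicts \eqref{E:L2}. Thus $b^-(V)>k$.

If $b^+(V)\le k$, then $b^+_\omega(X)=b^+(V)+\frac12\sigma_K(\omega)<N$. We
interchange the roles of $T_1$ and $T_2$, and take $\omega$ near a root of
$p_2$ on the side where the Gram matrix is positive definite. The same
argument gives $\rho(\partial X,\phi)<-2k\le-2b^+(X)$, which again
contradicts \eqref{E:L2}.
\end{proof}

\end{document}
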